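\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Explicit cohomology for $\SU(2,1;\OO_k)$}
\author{Claude}
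\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma=\SU(2,1;\OO_k)$ be the Picard modular group of an arbitrary imaginary quadratic field $k$. We give closed formulas, in every degree, for the dimension of the cohomology of $\Gamma$ with coefficients in any irreducible finite-dimensional representation of $\SU(2,1)$. We also determine the Hodge types of the inner cohomology, and with them the dimensions of the spaces of vector-valued cusp forms of cohomological weight. The formulas extend to all congruence subgroups whose level is prime to $6$ and to the discriminant.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $k$ be an imaginary quadratic field with discriminant $-d$, ring of integers $\OO$, class number $h$ and quadratic character $\chi$. The group $\Gamma=\SU(2,1;\OO)$ acts on the complex hyperbolic plane $D$. For $a,b\geq0$ let $V_{a,b}$ be the irreducible representation of $\SU(2,1)$ of highest weight $a\omega_1+b\omega_2$, so that $V_{a,0}=\Sym^a\C^3$. The groups $H^q(\Gamma,V_{a,b})$ are the cohomology groups of a local system on the orbifold $\Gamma\backslash D$, and they vanish for $q>3$.

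For $k=\Q(i)$, Yasaki \cite{Y1} constructed a spine in $D$, derived a finite cochain complex from it, and tabulated the cohomology of $V_{a,0}$ for $a\leq20$. In \cite{Y2} he treated constant coefficients for a range of congruence subgroups over $\Q(i)$ and $\Q(\sqrt{-3})$. This method needs a new cell complex for each field, and a new computation for each weight and level.

Several parts of the general problem have been studied by other means. The elliptic points and numerical invariants of Picard modular surfaces, which govern the case of constant coefficients, are the subject of work of Feustel \cite{Fe} and Holzapfel \cite{Ho}. Dimensions of scalar cusp forms for neat principal congruence subgroups are given in \cite{Ho2,Dz}; see \cite{St} for discrete series multiplicities. Bergstr\"om and van der Geer \cite{BG} treat local systems and vector-valued forms for $\Q(\sqrt{-3})$ at level $\sqrt{-3}$. Harder \cite{Ha} describes the Eisenstein cohomology, and Rogawski \cite{Ro} classifies the discrete spectrum. Evra, Feigon, Maurischat and Parzanchevski \cite[Theorem 8.10]{EFMP} deduce from this classification a vanishing theorem for the first cohomology of Picard modular surfaces.

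In this paper we compute the cohomology for all $k$ and all $(a,b)$, singular weights included. We find that $H^1(\Gamma,V_{a,b})$ is always zero. If, for example, $d\neq3,4,7,8$ and $(a,b)\neq(0,0)$, then $\dim H^3$ is $h$ or $0$ according as $a-b$ is even or odd, and
\begin{multline}\label{eq:generic}
\dim H^2=\dim H^3+\frac{B_{3,\chi}}{48}\dim V_{a,b}-\frac{4d+3+9\chi(2)}{48}\,h\,\Theta_{-1}\\
+\frac{9-5\chi(2)}{8}\,h\,\Theta_1+\frac{3-\chi(3)}{12}\,h\,(3\Theta_0+\Theta_2).
\end{multline}
Here $B_{3,\chi}$ is the generalized Bernoulli number, and $\Theta_t$ is the character of $V_{a,b}$ at an element of trace $t$. The full statement, which includes the four remaining fields and all levels prime to $6d$, is Theorem~\ref{thm:betti}. Theorem~\ref{thm:hodge} refines it by Hodge type. For $\Q(i)$ we recover every value of $h^2$ and $h^3$ in the table of \cite{Y1}, and we show that the seven non-zero values of $h^1$ printed there should be zero. We work over $\C$ throughout, and do not address torsion in the integral cohomology.

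Section~\ref{sec:prelim} fixes notation and describes the cusps. In Section~\ref{sec:torsion} we list the elements of finite order, and in Section~\ref{sec:masses} we compute the masses of their conjugacy classes. The analogous masses for definite ternary forms were found by Hashimoto and Koseki \cite{HK}. Section~\ref{sec:vanishing} proves the vanishing of $H^1$ by looking at a ramified prime, an idea that appears in \cite{EFMP}; we need it for all weights and also at the prime $2$. Section~\ref{sec:lefschetz} evaluates a holomorphic Euler characteristic. The results are assembled in Section~\ref{sec:cohomology}. The plan of combining Euler characteristics with boundary cohomology was used for $\SL_3(\Z)$ in \cite{BHHM}.

\section{Preliminaries}\label{sec:prelim}
Let $L=\OO^3$, with the unimodular hermitian form of signature $(2,1)$
\[
\QQ(u,v)=u^*Jv,\qquad J=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
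\]
Let $G$ be its special unitary group over $\Q$. Write $\Gamma=G(\Z)$ and $G(\Z_p)$ for the stabilizers of $L$ and $L\otimes\Z_p$. For $k=\Q(i)$ this is the group of \cite{Y1}: change the sign of the form used there and multiply the last basis vector by $i$. We view $D\subset\mathbb P^2$ as the set of negative lines. Put
\[
\mu=\OO^*,\qquad w=|\mu|,\qquad h'=2h/w=L(0,\chi),\qquad \zeta_j=e^{2\pi i/j},\qquad \omega=\zeta_3.
\]

For an arithmetic group $\Delta$, let $\eu(\Delta)$ be the Euler characteristic of a torsion-free subgroup of finite index, divided by that index. Holzapfel's volume formula \cite[Theorem 5A.4.7]{Ho} reads, in this normalization,
\begin{equation}\label{eq:volume}
\eu(\Gamma)=\frac{d^{5/2}L(3,\chi)}{32\pi^3}=\frac{B_{3,\chi}}{48}.
\end{equation}

\subsection{Local structure}
Let $P=TN$ be the upper triangular subgroup of $G$, where
\[
T=\{\diag(\alpha,\bar\alpha/\alpha,\bar\alpha^{-1})\},\qquad
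N=\left\{\left.\begin{pmatrix}1&-\bar\beta&\xi\\0&1&\beta\\0&0&1\end{pmatrix}\;\right|\;\xi+\bar\xi+\beta\bar\beta=0\right\}.
\]
For $u\in\mu$ put $\epsilon_u=\diag(u,u^{-2},u)$. Note that $-J\in\Gamma$.

\begin{lem}\label{lem:local}
For every prime $p$, the group $G(\Z_p)$ is a maximal compact subgroup of $G(\Q_p)$, and $G(\Q_p)=G(\Z_p)P(\Q_p)$.
\end{lem}
\begin{proof}
For split $p$ the group is $\SL_3(\Z_p)$, so let $p$ be non-split. An isotropic vector satisfies $|v_2|^2\leq|v_1||v_3|$. After applying $-J$ if necessary, it is therefore a multiple of an integral vector with $v_1=1$. Such a vector is the first column of a lower unipotent element of $G(\Z_p)$. This proves the second assertion.

Let $g\in G(\Q_p)\setminus G(\Z_p)$. The first and last rows and columns of $g$ are isotropic, and $|g_{22}|^2\leq\max(1,|g_{12}g_{32}|)$. So some corner entry has maximal absolute value, and using $-J$ we may assume that it is $g_{11}$. Clearing the first column and row by integral unipotent elements leaves an element of $T$ with $|\alpha|>1$. Hence $g$ and $G(\Z_p)$ generate an unbounded group.
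\end{proof}

\subsection{Coefficients}
Fix $n\geq1$ prime to $6d$, and let $\Gamma(n)$ be the principal congruence subgroup. It is neat if $n>1$. By strong approximation, $\Gamma/\Gamma(n)$ is the group $G_n=G(\Z/n)$. Fix a finite-dimensional complex representation $\rho$ of $G_n$, and set
\[
E=V_{a,b}\otimes\rho,\qquad \delta=\dim E^\Gamma.
\]
Thus $\delta=\dim\rho^{G_n}$ if $a=b=0$, and $\delta=0$ otherwise. If $\Gamma(n)\subset\Gamma'\subset\Gamma$ and $\rho=\C[\Gamma/\Gamma']$, then $H^*(\Gamma,E)=H^*(\Gamma',V_{a,b})$ by Shapiro's lemma.

The group $N_n=N(\Z/n)$ has order $n^3$, and its center is generated by an element $\tau$ of order $n$. The group $T(\Z/n)$ acts on this center through $\alpha\bar\alpha$, so it permutes the generators transitively. Define
\begin{align*}
r(j)&=\frac1w\sum_{u\in\mu}u^j\tr\bigl(\epsilon_u\mid\rho^{N_n}\bigr)\qquad(j\in\Z),\\
\vartheta(\rho)&=\frac1{n^2}\Bigl(\dim\rho+3\sum_{j=1}^{n-1}\frac{\tr\rho(\tau^j)}{\sin^2(\pi j/n)}\Bigr).
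\end{align*}
If $\rho$ is trivial, then $\vartheta(\rho)=1$ for every $n$, and $r(j)$ is $1$ or $0$ according as $w$ divides $j$ or not.

\subsection{Cusps}
The count in the following lemma is due to Zink \cite{Z}.

\begin{lem}\label{lem:cusps}
The group $\Gamma$ has $h$ cusps. After a conjugation, the stabilizer of any cusp is $\Gamma_N\rtimes\{\epsilon_u\mid u\in\mu\}$, where $\Gamma_N$ is a lattice in $N(\R)$ whose image in $G_n$ is $N_n$. The commutator subgroup of $\Gamma_N(n)=\ker(\Gamma_N\to N_n)$ has index $en$ in the center of $\Gamma_N(n)$, where $e=1$ for $d$ odd and $e=4$ for $d$ even.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:local} and strong approximation for $G$ and $N$, the set of cusps is
\[
P(\Q)\backslash G(\A_f)/G(\hat\Z)=T(\Q)\backslash T(\A_f)/T(\hat\Z),
\]
which is the class group of $k$. Represent a cusp by $g\in T(\A_f)$ with $g_p=1$ for $p\mid n$. Its stabilizer is conjugate to $P(\Q)\cap gG(\hat\Z)g^{-1}$ by a rational element that is integral at the primes dividing $n$. This gives the stated form.

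The index is a product of local indices, which conjugation by $g$ does not change. So take $g=1$. In $N(\Z)$ the entry $\beta$ runs over $\mathfrak b=\{\beta\in\OO\mid\beta\bar\beta\in\Tr\OO\}$. This is $\OO$ for odd $d$, and the prime above $2$ for even $d$. The commutators are given by $\xi\in\Nm(\mathfrak b)\sqrt{-d}\,\Z$. The center is given by $\xi\in\sqrt{-d}\,\Z$ for odd $d$, and by $\xi\in\frac12\sqrt{-d}\,\Z$ for even $d$. Passing to level $n$ multiplies the first group by $n^2$ and the second by $n$.
\end{proof}

\section{Elements of finite order}\label{sec:torsion}
An element of $\Gamma$ with trace $t$ has characteristic polynomial $X^3-tX^2+\bar tX-1$. Let $\mathcal T$ be the set of traces listed for $k$ in Table~\ref{tab:mass}, including those added by its caption.

\begin{table}
\caption{Traces, eigenvalues and masses. For $d=4,7,8$, add the complex conjugate of each non-real row. For $d=3$, add the rows with $t\neq0$ multiplied by $\omega$ and by $\bar\omega$. The masses of an added row are those of the row it comes from.}\label{tab:mass}
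\renewcommand{\arraystretch}{1.4}
{\small
\begin{tabular}{|c|c|c|c|c|}\hline
$d$&$t$&$(x,y;z)$&$A_t$&$B_t$\\\hline
all&$3$&$(1,1;1)$&$B_{3,\chi}/144$&$B_{3,\chi}/144$\\
all&$-1$&$(-1,-1;1)$&$\frac{h'}{48}(4d-1-3\chi(2))$&$-\frac{h'}{48}(4d+1+3\chi(2))$\\
$\neq3$&$0$&$(\omega,\bar\omega;1)$&$\frac{h'}{12}(7-\chi(3))$&$\frac{h'}{12}(1-\chi(3))$\\
all&$1$&$(i,-i;1)$&$\frac{h'}{8}(3+\chi(2))$&$\frac{3h'}{8}(1-\chi(2))$\\
all&$2$&$(-\omega,-\bar\omega;1)$&$\frac{h'}{12}(1+\chi(3))$&$\frac{h'}{12}(1-\chi(3))$\\\hline
$3$&$0$&$(\omega,\bar\omega;1)$&$1/36$&$1/36$\\
$4$&$-1+2i$&$(i,i;-1)$&$1/32$&$-5/96$\\
$4$&$-1+i$&$(-i\omega,-i\bar\omega;-1)$&$0$&$1/12$\\
$4$&$i$&$(\zeta_8,-\zeta_8;i)$&$1/8$&$1/8$\\
$7$&$\frac{-1+\sqrt{-7}}2$&$(\zeta_7,\zeta_7^2;\zeta_7^4)$&$1/7$&$1/7$\\
$8$&$-1+\sqrt{-2}$&$(\zeta_8,\zeta_8^3;-1)$&$1/8$&$1/8$\\\hline
\end{tabular}}
\end{table}

\begin{prop}\label{prop:traces}
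Every element of finite order in $\Gamma$ has trace in $\mathcal T$. Two such elements with the same trace have conjugate images in $G_n$.
\end{prop}
\begin{proof}
Put $s=t+\bar t$ and $\nu=t\bar t$. The eigenvalues lie on the unit circle and have product $1$. Hence $|s|\leq6$, and the discriminant $(\nu+6s+9)^2-4(s+3)^3$ of the characteristic polynomial is not positive. For $t\in\Z$ this gives $-1\leq t\leq3$. Otherwise $4\nu>s^2$, and the integer solutions $(s,\nu)$ are
\[
(-3,9),\ (-2,2),\ (-2,3),\ (-2,4),\ (-2,5),\ (-1,1),\ (-1,2),\ (0,1),\ (1,1).
\]
These give the non-real traces in the table.

Let $p\mid n$. The orders that occur are prime to $p$. Two elements with the same trace thus reduce to semisimple elements of $G(\mathbb F_p)$ with the same characteristic polynomial. The reductions are conjugate by Lang's theorem, since their centralizers are connected. The kernel of $G(\Z/p^j)\to G(\mathbb F_p)$ is a $p$-group, so the conjugacy lifts by the Schur--Zassenhaus theorem.
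\end{proof}

Write $\rho_t$ and $\Theta_t$ for the characters of $\rho$ and $V_{a,b}$ at an element of finite order with trace $t$. Explicitly,
\[
\Theta_t=c_a\bar c_b-c_{a-1}\bar c_{b-1},\qquad\text{where }\sum_{j\geq0}c_jX^j=\frac1{1-tX+\bar tX^2-X^3}\text{ and }c_{-1}=0.
\]

\begin{defn}
The \emph{mass} of a set of conjugacy classes of $\Gamma$ is the sum of $\eu(C_\Gamma(\gamma))$ over the set, where $C_\Gamma(\gamma)$ is the centralizer. Let $t\in\mathcal T$ have eigenvalues $(x,y;z)$, not all equal. Among the classes of finite order with trace $t$, let $A_t$ be the mass of those whose $z$-eigenline is negative, and $2B_t$ the mass of the others. If $x=y=z$, put $A_t=B_t=\eu(\Gamma)/3$.
\end{defn}

Let $\ell\subset k^3$ be a non-isotropic line, and write $L_1=L\cap\ell=\mathfrak av$ with $\mathfrak a$ a fractional ideal. We call the integer $m=\Nm(\mathfrak a)\QQ(v,v)$ the \emph{norm} of $\ell$. The dual lattice of $L_1$ is $L_1^\sharp=m^{-1}L_1$. Since $L$ is unimodular, $L_1^\sharp$ is also the image of $L$ under the orthogonal projection $\mathrm{pr}_\ell$.

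\section{Masses}\label{sec:masses}
\begin{thm}\label{thm:mass}
The numbers $A_t$ and $B_t$ are those of Table~\ref{tab:mass}. If $x\neq y$, then the classes with negative $x$-eigenline have mass $B_t$, and so do those with negative $y$-eigenline.
\end{thm}

The first row is \eqref{eq:volume}. The added rows follow from the others by complex conjugation or by multiplication by the center. The remaining rows occupy the rest of the section.

\subsection{Reflections}
\begin{prop}\label{prop:lines}
Let $m=-1,1,-2,2$, and let $c_m=1,-2,3,-6$ respectively. Then, summing over the $\Gamma$-orbits of lines of norm $m$,
\[
\sum_\ell\eu(\Gamma_\ell)=c_m\frac{h'}{48}\bigl(d+\chi(m)\bigr).
\]
\end{prop}
\begin{proof}
Let $\mathfrak a$ run over representatives of the ideal classes that are prime to $d$. The lattice $M=\mathfrak a^{-1}L$ with the form $\Nm(\mathfrak a)\QQ$ is unimodular and has stabilizer $\Gamma$. Each line of norm $m$ with $L\cap\ell\cong\mathfrak a$ is spanned by exactly $w$ primitive vectors $v\in M$ of norm $m$, and every such vector arises in this way. So the sum is $w^{-1}\sum_{\mathfrak a}\sum_v\eu(\Gamma_v)$, with $v$ taken modulo $\Gamma$.

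We apply Siegel's formula in Weil's form \cite{We}. By Witt's theorem, $G$ is transitive on the vectors of norm $m$, both locally and globally. The group $G$ and the stabilizer $G_v=\SU(v^\perp)$ have Tamagawa number $1$. Hence
\[
\sum_v\operatorname{vol}(\Gamma_v\backslash G_v(\R))=\operatorname{vol}(\Gamma\backslash G(\R))\prod_p\alpha_p,
\]
where $\alpha_p$ is the $p$-adic density of primitive vectors of norm $m$. The gauge forms are chosen so that their quotient is the Leray form on the quadric, for the measure giving $M$ covolume $1$.

Transfer these forms to the compact real forms of the groups. By proportionality \cite[\S3]{Se},
\[
\eu(\Gamma)=3\,\frac{\operatorname{vol}(\Gamma\backslash G(\R))}{\operatorname{vol}\SU(3)},\qquad
\eu(\Gamma_v)=c\,\frac{\operatorname{vol}(\Gamma_v\backslash G_v(\R))}{\operatorname{vol}\SU(2)},
\]
with $c=1$ for $m<0$ and $c=-2$ for $m>0$. The quotient $\operatorname{vol}\SU(3)/\operatorname{vol}\SU(2)$ is the Leray volume $(2/\sqrt d)^3\pi^3m^2/2$ of the sphere of norm $|m|$ in $\C^3$. With \eqref{eq:volume} we obtain
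\begin{equation}\label{eq:siegel}
\sum_v\eu(\Gamma_v)=\frac{c\,d\,m^2}{24}\,L(3,\chi)\prod_p\alpha_p .
\end{equation}

For $p\nmid d$, counting modulo $p$ gives $\alpha_p=1-\chi(p)p^{-3}$, multiplied by $1-p^{-2}$ if $p\mid m$.

Let $p\mid d$. Let $\chi_p$ be the norm residue character of $\Q_p^*$, and $d_p=p^f$ its conductor. The norm form of $\OO\otimes\Z_p$ has density $1+\chi_p(s)$ at $s\in\Z_p\setminus\{0\}$. If $v_1$ has valuation $j$ and $v_3$ varies, then $\Tr(\bar v_1v_3)$ is uniformly distributed on $p^{\lfloor(j+f)/2\rfloor}\Z_p$. The mean of $\chi_p$ on the coset of $s$ modulo this group is $\chi_p(s)$ if $j\geq2\operatorname{ord}_p(s)+f$, and is $0$ otherwise. So the density of all vectors with $\QQ(v,v)=s$ is
\[
1+\chi_p(s)|s|_p^2/d_p .
\]
We need $s=m/\Nm\mathfrak a$. For $p\nmid m$ this gives $\alpha_p=1+\chi_p(m\Nm\mathfrak a)/d_p$. For $p=2$ and $m=\pm2$ we subtract the density $\frac14(1+\chi_2(s)/d_2)$ of the imprimitive vectors, and get $\alpha_2=3/4$.

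Thus $m^2L(3,\chi)\prod_p\alpha_p$ is
\[
\prod_{p\mid d,\ p\nmid m}\bigl(1+\chi_p(m\Nm\mathfrak a)/d_p\bigr)
\]
if $|m|=1$, and three times this product if $|m|=2$. By genus theory, $\mathfrak a\mapsto\prod_{p\in S}\chi_p(\Nm\mathfrak a)$ is a non-trivial class character unless $S$ is empty or consists of all the primes dividing $d$. The mean of the product over $\mathfrak a$ is therefore $1+\chi(m)/d$. Now sum \eqref{eq:siegel} over $\mathfrak a$.
\end{proof}

The elements with $t=-1$ are the maps $2\,\mathrm{pr}_\ell-1$ that preserve $L$, that is, those for which $|m|\leq2$. For $d=4$, the elements with $t=-1+2i$ are the maps $i-(1+i)\mathrm{pr}_\ell$ with $|m|=1$. In both cases the centralizer is $\Gamma_\ell$. Proposition~\ref{prop:lines} gives these two rows of the table.

\subsection{Regular elements}
Now let $x,y,z$ be distinct, so that the centralizers are finite. By the mass of a collection of objects we mean $\sum1/|\mathrm{Aut}|$ over its isomorphism classes. Write $\det$ for the top exterior power of a hermitian lattice.

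\begin{lem}\label{lem:oneclass}
Let $L'$ be a unimodular hermitian lattice of signature $(2,1)$. Every isometry $\phi:\det L'\to\det L$ is induced by an isometry $L'\to L$.
\end{lem}
\begin{proof}
By Landherr's theorem the two hermitian spaces are isometric. Every element of norm one is the determinant of a unitary map, so we may assume that $L'\subset k^3$ and that $\phi$ is the identity. Locally, unimodular lattices of odd rank are classified by rank and determinant \cite{Ja}. So there are local unitary maps carrying $L$ to $L'$. Their determinants are units, and we make them $1$ by composing with maps $\diag(1,u,1)$. Strong approximation for $G$ finishes the proof.
\end{proof}

Conjugacy classes in $\Gamma$ therefore correspond to isomorphism classes of triples $(L',\phi,\gamma)$, where $\gamma$ is an isometry of $L'$ of determinant $1$. Centralizers correspond to automorphism groups.

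Suppose that $\gamma$ has order $7$. Then $L'\cong\Z[\zeta_7]$ with the form $\Tr_{\Q(\zeta_7)/k}(c\bar uv)$, where $c$ is a real generator of the inverse different $(2-\zeta_7-\bar\zeta_7)^{-1}\Z[\zeta_7]$. The real units modulo norms of units correspond bijectively to the triples of signs. So there is one pair $(L',\gamma)$ for each choice of the negative eigenline. It has $14$ automorphisms and, since $h=1$, two maps $\phi$. The mass is $1/7$.

In the other cases $z\in\OO$. Put
\[
q(X)=(X-x)(X-y),\qquad K=k[X]/(q),\qquad R_0=\OO[X]/(q).
\]
Extend conjugation to $K$ by $\bar X=X^{-1}$, and let $F$ be the fixed algebra. It is a real quadratic field or $\Q\times\Q$.

Let $L_1$ be the $z$-eigenlattice in $L'$, let $\pm m$ be its norm, with $m>0$, and let $\Lambda=L_1^\perp$. Then $L'$ is obtained from $L_1\oplus\Lambda$ by adjoining the graph of an anti-isometry $L_1^\sharp/L_1\to\Lambda^\sharp/\Lambda$, which we call the \emph{gluing}. Both of these modules are isomorphic to $\OO/m$, and $\gamma$ acts on them by $z$. The map $\phi$ identifies $L_1$ with $\det L\otimes(\det\Lambda)^{-1}$, with the form multiplied by $m^2$. Consequently the mass of the triples is the mass of the pairs $(\Lambda,\gamma|_\Lambda)$, each weighted by its number of gluings.

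Since $q(\gamma)$ is $q(z)$ times the projection onto $L_1\otimes\Q$, the integer $m$ divides $q(z)$. By inspection of the table, $m=1$ except possibly when $(t,m)=(0,3)$ or $(1,2)$. In these two cases $(1-\gamma)\Lambda^\sharp\subset\Lambda$, and equality holds because both have index $m^2$ in $\Lambda^\sharp$. As $\Lambda^\sharp/\Lambda$ is cyclic, Nakayama's lemma then shows that $\Lambda$ is locally free over $R_0$ at $m$.

Identify $\Lambda$ with a lattice in $K$ so that $\gamma$ acts as $X$. The form is $\Tr_{K/k}(c\bar uv)$ for some $c\in F^*$. The signs $\sigma=(\sigma_1,\sigma_2)$ of $c$ are those of the $x$- and $y$-eigenlines. Thus $\sigma=(+,+)$ corresponds to $A_t$, and $\sigma=(+,-),(-,+)$ correspond to $B_t$.

Let $R\supset R_0$ be the multiplier ring of $\Lambda$. It is a quadratic order over $\OO$, so $\Lambda$ is an invertible $R$-ideal. The orders that occur are listed below, and all are stable under conjugation. If $\mathfrak d_R$ is the different of $R$ over $\OO$, then $\Lambda^\sharp=(c\bar\Lambda\mathfrak d_R)^{-1}$. The condition on $(\Lambda,c)$ is therefore
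\begin{equation}\label{eq:scale}
c\Lambda\bar\Lambda=\mathfrak d_R^{-1}\quad\text{if }m=1,\qquad\qquad
R=R_0,\ \ c\Lambda\bar\Lambda=(1-X)\mathfrak d_R^{-1}\quad\text{if }m>1.
\end{equation}

\begin{lem}\label{lem:torus}
Let $U\subset\hat\OO_F^*$ be an open subgroup containing the norms from $\hat R^*$, and let $s\in\A_{F,f}^*$. Consider the pairs $(\Lambda,c)$, where $\Lambda=K\cap g\hat R$ with $g\in\A_{K,f}^*$, and $c\in F^*$ has signs $\sigma$ and satisfies $cg\bar g\in sU$. Their mass is
\[
\lambda\,\frac{[\hat\OO_K^*:\hat R^*]}{[\hat\OO_F^*:U]}\sum_\eta\eta(s)\eta_\infty(\sigma),\qquad\text{where }\lambda=\tfrac14(\zeta_K/\zeta_F)(0),
\]
and $\eta$ runs over the characters of $\A_F^*/F^*\Nm\A_K^*$ that are trivial on $U$.
\end{lem}
\begin{proof}
Let $F_+^*$ be the group of totally positive elements. Consider the norm maps
\[
\nu_0:R^*\to F_+^*\cap U,\qquad \nu_1:C_K=\A_{K,f}^*/K^*\hat R^*\to C_F=\A_{F,f}^*/F_+^*U .
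\]
Fix $c_\sigma\in F^*$ with signs $\sigma$. A class $g\in C_K$ admits some $c$ exactly when $\nu_1(g)=s/c_\sigma$. The possible $c$ then form a coset of $F_+^*\cap U$, on which $R^*$ acts through $\nu_0$. So the mass is $|\ker\nu_1|\,|\coker\nu_0|/|\ker\nu_0|$ if $s/c_\sigma$ is in the image of $\nu_1$, and $0$ otherwise. The $\eta$ are the characters of $\coker\nu_1$. In either case, then, the mass is
\[
\frac{|C_K|\,|\coker\nu_0|}{|C_F|\,|\ker\nu_0|}\sum_\eta\eta(s)\eta_\infty(\sigma).
\]
For $R=\OO_K$ and $U=\hat\OO_F^*$, the fraction is $h_K/(h_Fw_KQ_K)$, where $w_K$ counts the roots of unity and $Q_K$ is the unit index. (For $K=k\times k$ it is $h^2/w^2$.) This equals $\lambda$ by the class number formula.

In general, put $i_K=[\OO_K^*:R^*]$ and $i_F=[F_+^*\cap\hat\OO_F^*:F_+^*\cap U]$. Compared with the maximal case, $|C_K|$ is multiplied by $[\hat\OO_K^*:\hat R^*]/i_K$, and $|C_F|$ by $[\hat\OO_F^*:U]/i_F$, while $|\coker\nu_0|/|\ker\nu_0|$ is multiplied by $i_K/i_F$. The lemma follows.
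\end{proof}

If the ideal on the right of \eqref{eq:scale} has no generator in $\A_{F,f}^*$, there are no pairs. Otherwise we apply the lemma with $s$ such a generator and, unless we say otherwise, with $U=\hat R^*\cap\hat\OO_F^*$.

For elements of order $8$ we have $R_0=\OO_K=\Z[\zeta_8]$ and $\lambda=1/8$. The different is generated by $2$ if $d=4$ and by $\sqrt2$ if $d=8$. The extension $K/F$ is ramified, so only $\eta=1$ occurs. The mass is $1/8$ for each $\sigma$.

For $d=4$ and $t=-1+i$, multiplication of $\gamma|_\Lambda$ by $-i$ identifies the pairs with those for $t=2$. So this row follows from the row $t=2$.

There remain $t=0,1,2$. For $t=0,2$ put $p=3$; then $R_0=\OO\otimes\Z[\omega]$ and $\lambda=h'/12$. For $t=1$ put $p=2$; then $R_0=\OO\otimes\Z[i]$ and $\lambda=h'/8$. Away from $p$, the order $R_0$ is maximal and both $K/k$ and $K/F$ are unramified at the finite places. When $p\mid d$, let $\mathfrak q$ be the prime of $k$ above $p$. The conductors below come from comparing the discriminant of $q$ with the conductor-discriminant formula for $K$.

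\subsection{The case $p\nmid d$}
Here $R_0=\OO_K$, and $K/F$ is an extension of fields unramified at all finite places. The prime $\mathfrak p$ of $F$ above $p$ has residue field $\mathbb F_p$, so the non-trivial $\eta$ has $\eta(\mathfrak p)=\chi(p)$. The ideal in \eqref{eq:scale} is $\mathfrak p^{-j}\OO_K$, where $j=1,0,2,1$ for $(p,m)=(3,1),(3,3),(2,1),(2,2)$ respectively. The pairs thus have mass
\[
\lambda\bigl(1+\chi(p)^j\sigma_1\sigma_2\bigr).
\]
For $m=p$ the gluings form a fiber of the surjective norm map $(\OO/p)^*\to\mathbb F_p^*$, so there are $p-\chi(p)$ of them. Adding the contributions gives the entries of the table. For instance,
\[
A_1=2\lambda+\lambda(1+\chi(2))(2-\chi(2))=\lambda(3+\chi(2)).
\]

\subsection{The case $p=3$, $3\mid d$}
Now $K/k$ is unramified, $K/F$ is ramified at the primes above $3$, and $R_0=\OO+\mathfrak q\OO_K$.

Let $m=1$. The order $\OO_K$ contributes $\lambda$ for each $\sigma$. The order $R_0$ contributes nothing. Indeed, its different is generated by $X-\bar X$, so a generator in $F\otimes\Q_3$ would yield a unit $u$ of $R_0\otimes\Z_3$ with $\bar u=-u$. This is impossible, since the residue field is $\mathbb F_3$.

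Let $m=3$. The ideal in \eqref{eq:scale} is $R_0$. So the component $c'$ of $cg\bar g$ at $3$ is congruent to some $c_0=\pm1$ modulo $3\OO_F$. The module $\Lambda^\sharp/\Lambda$ has a generator of norm $\Tr(c')/3\equiv2c_0/3$ modulo $\Z_3$. At $3$ the Gram determinant of $\Lambda$ is $3\Nm_{F/\Q}(c')$, and that of $L$ is $-1$. Hence $L_1^\sharp/L_1$ has a generator of norm $-1/3$ modulo $\Z_3$. All six units of $\OO/3$ have norm $1$. So there are six gluings if $c_0=-1$, and none if $c_0=1$.

Apply Lemma~\ref{lem:torus} with $U$ the group of units congruent to $1$ modulo $3$, and with $s$ equal to $-1$ above $3$ and to $1$ elsewhere. The ratio of indices is $1/2$, and every $\eta$ is trivial on $U$. If $d\neq3$, the non-trivial $\eta$ is $\chi\circ\Nm_{F/\Q}$, so $\eta(s)=1$ and the contribution is $3\lambda(1+\sigma_1\sigma_2)$. If $d=3$, then $F=\Q\times\Q$ and the contribution is $3\lambda(1-\sigma_1)(1-\sigma_2)$. This vanishes for the three relevant $\sigma$.

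Thus $A_2=B_2=B_0=\lambda$, while $A_0=7\lambda$ for $d\neq3$ and $A_0=\lambda=1/36$ for $d=3$.

\subsection{The case $p=2$, $2\mid d$}
Write $d=4d'$ and $\theta=X\sqrt{-d'}$. Then $\theta^2=d'$ and $R_0\cap F=\Z[\theta]$. The different of $R_0$ is $2R_0$.

The value $m=2$ does not occur. For it would require an element of $\Z_2[\theta]$ generating $(1-X)(R_0\otimes\Z_2)$. But $1$ and $\theta$ map to an $\mathbb F_2$-basis of $R_0/(1-X)=\OO/2$, so such an element would be divisible by $2$. Hence $m=1$.

Let $d'\equiv1\bmod4$. Then $K/k$ is unramified, $K/F$ is ramified at the primes above $2$, and $R_0=\OO+\mathfrak q^2\OO_K$. The order $\OO_K$ contributes $\lambda$. The order $\OO+\mathfrak q\OO_K$ contributes nothing, because its different has odd valuation at primes ramified over $F$. For $R_0$ the two indices in Lemma~\ref{lem:torus} are $2|(\OO_F/2)^*|$ and $|(\OO_F/2)^*|$, and only $\eta=1$ is trivial on $U$. To see the last point, note that $U=\hat\OO_F^*$ if $d'=1$. If $d'\neq1$, the non-trivial $\eta$ takes the value $(-1,-d')_2=-1$ at the element $\theta\in\Z_2[\theta]^*$. So $R_0$ contributes $2\lambda$.

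Let $d'\equiv2\bmod4$. Then $2$ is totally ramified in $K$, $R_0=\OO+\mathfrak q\OO_K$, and $\Z[\theta]=\OO_F$. At $2$ the different of $\OO_K$ is generated by $\theta$. For both orders $U=\hat\OO_F^*$, so only $\eta=1$ occurs. Since $[\hat\OO_K^*:\hat R_0^*]=2$, the contributions are again $\lambda$ and $2\lambda$.

In both cases the mass is $3\lambda$ for each $\sigma$. This completes the proof of Theorem~\ref{thm:mass}.

\section{Vanishing in degree one}\label{sec:vanishing}
Let $\tilde G$ be the full unitary group of $\QQ$. We use the following part of Rogawski's classification; we do not need his multiplicity formula. See also \cite[\S3]{DR} for an account with constant coefficients.

\begin{thm}[{\cite[\S12.2, \S13.1, Theorem 13.3.6, Proposition 15.2.1]{Ro}}]\label{thm:rog}
Let $\pi$ be a discrete automorphic representation of $\tilde G(\A)$ such that $\pi_\infty$ has non-zero relative Lie algebra cohomology in degree $1$ with finite-dimensional coefficients. Let $p$ be a non-split prime. Then $\pi_p$ is either supercuspidal, or a constituent of a principal series whose inducing character sends $\diag(u,1,u^{-1})$ to $\chi_p(u)$ for all $u\in\Z_p^*$.
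\end{thm}

Let $X$ be a quotient of $D$ by a neat congruence subgroup. Its $L^2$-cohomology is computed by the discrete spectrum \cite{BC}, and it equals the intersection cohomology of the Baily--Borel compactification \cite{SS}. The singularities of this compactification are isolated. Hence
\begin{equation}\label{eq:L2}
H^1_{(2)}(X,V_{a,b})=H^1(X,V_{a,b}),\qquad H^2_{(2)}(X,V_{a,b})=H^2_!(X,V_{a,b}),
\end{equation}
where the \emph{inner cohomology} $H^2_!$ is the image of $H^2_c$ in $H^2$.

\begin{thm}\label{thm:h1}
Suppose that some prime $p\mid d$ does not divide $n'$. Then $H^1(\Gamma(n'),V_{a,b})=0$ for all $a,b$. In particular $H^1(\Gamma,E)=0$.
\end{thm}
\begin{proof}
Restriction to a subgroup of finite index is injective. So the second statement follows from the first, and we may assume that $n'\geq3$. Then $\Gamma(n')\backslash D$ is a component of the adelic quotient for $\tilde G$ of principal level $n'$. If its $H^1$ is non-zero, \eqref{eq:L2} gives a representation $\pi$ as in Theorem~\ref{thm:rog} such that $\pi_p$ has a non-zero vector fixed by $G(\Z_p)$.

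Since $G$ is simply connected, the maximal compact subgroup $G(\Z_p)$ is parahoric \cite[\S3]{Ti}, and so it contains an Iwahori subgroup. The restriction of $\pi_p$ to $G(\Q_p)$ is admissible. By \cite[Lemma 4.7]{Bo}, its Iwahori-fixed vectors are isomorphic to the $T(\Z_p)$-fixed vectors of its Jacquet module. So the Jacquet module has a non-zero vector fixed by $T(\Z_p)$.

This excludes the supercuspidal case. In the other case, the constituents of the Jacquet module are among the inducing character and its Weyl conjugate, up to an unramified twist. Both send $\diag(u,1,u^{-1})$ to $\chi_p(u)$. As $p$ is ramified, $\chi_p$ is non-trivial on $\Z_p^*$, and we have a contradiction.
\end{proof}

\section{Lefschetz numbers}\label{sec:lefschetz}
Let $\LL$ be the tautological line bundle on $\mathbb P^2$, let $\UU=\C^3/\LL$, and put
\[
W=W_{a,b}=\Sym^a\UU\otimes\LL^{-b}.
\]
The tangent bundle is $\Hom(\LL,\UU)$ and the canonical bundle is $\LL^3$. By the Borel--Weil--Bott theorem, $H^0(\mathbb P^2,W)=V_{a,b}$ and the higher cohomology vanishes. For a non-scalar row of Table~\ref{tab:mass}, put
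\[
\Psi_t=\frac{z^{-b}\,(x^a+x^{a-1}y+\dots+y^a)}{(1-z/x)(1-z/y)}.
\]
This is the contribution of the $z$-eigenline to the holomorphic Lefschetz formula for $W$ on $\mathbb P^2$. The rest of the fixed locus therefore contributes $\Theta_t-\Psi_t$. For a scalar row put $\Psi_t=0$.

In this section let $n>1$; a trivial $\rho$ may be regarded as having any level. Let $X=\Gamma(n)\backslash D$, and let $\bar X$ be its toroidal compactification. The boundary $\partial$ is a disjoint union of elliptic curves, each of self-intersection $-en$ by Lemma~\ref{lem:cusps}; see \cite[Chapter 4]{Ho}. The bundles above descend to $X$, and we use the same letters for their canonical extensions \cite{Mu} to $\bar X$.

Near the cusp of $P$, write points of $D$ as $(\xi,\beta,1)^t$. The extension of $\LL$ is framed by this vector, and that of $\UU$ by the first two basis vectors. In particular both have degree $0$ on the boundary curve. The element $\tau$ acts trivially on these frames. An element of $\epsilon_uN_n$ acts on the fibers at a fixed boundary point with eigenvalue $u$ on $\LL$, and with eigenvalues $u,u^{-2}$ on $\UU$.

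\begin{prop}\label{prop:lefschetz}
Suppose that the center of $\Gamma$ acts trivially on $E$. Let $\kappa=1/2$ for odd $d$, $\kappa=1$ for $d=4$, and $\kappa=2$ otherwise. Then $\sum_q(-1)^q\dim\bigl(H^q(\bar X,W)\otimes\rho\bigr)^{G_n}$ equals
\begin{multline}\label{eq:hol}
\sum_{t\in\mathcal T}\rho_t\bigl(B_t\Theta_t+(A_t-B_t)\Psi_t\bigr)-\frac{\kappa h}{12}(a+1)\vartheta(\rho)\\
+\frac h2\bigl(r(a-b)-r(-2a-b-3)\bigr).
\end{multline}
\end{prop}
\begin{proof}
We average over $g\in G_n$ the product of $\tr\rho(g)$ with the Lefschetz number of $g$ on $W$. By \cite{AS}, the latter is the sum, over the components $Y$ of the fixed locus, of
\[
\int_Y\frac{\operatorname{ch}_g(W)\operatorname{td}(Y)}{\operatorname{ch}_g(\lambda_{-1}\mathcal N_Y^*)},
\]
where $\mathcal N_Y$ is the normal bundle.

\emph{Interior terms.} As $g$ varies, the components that meet $X$ correspond to the $\Gamma(n)$-conjugacy classes of elements $\gamma\in\Gamma$ of finite order. The component of $\gamma$ is the closure $Y$ of $Y^\circ=C_{\Gamma(n)}(\gamma)\backslash D^\gamma$. For the moment, replace the tangent bundle of $Y$ by the logarithmic tangent bundle. All the bundles in the integrand are then canonical extensions of homogeneous bundles. By Mumford's proportionality theorem \cite{Mu}, the integral is $\eu(Y^\circ)/(1+\dim Y)$ times the corresponding integral on the fixed point, line or plane in $\mathbb P^2$.

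For a given $\Gamma$-class, the sum of $\eu(Y^\circ)/|G_n|$ is $\eu(C_\Gamma(\gamma))$. By Theorem~\ref{thm:mass}, the classes of trace $t$ thus contribute $\rho_t(A_t\Psi_t+B_t(\Theta_t-\Psi_t))$. This is the first sum in \eqref{eq:hol}.

We now undo the replacement. For $Y=\bar X$ we must add $(a+1)\partial^2/12$. Indeed, the ordinary and logarithmic $c_2$ agree, the two classes $c_1$ differ by $\partial$, and $\LL$ has degree $0$ on $\partial$. For a curve $Y$ we must add, at each point of $Y\cap\partial$, half the degree zero part of the integrand. We count these corrections among the boundary terms.

\emph{Boundary terms.} There are $h$ orbits of boundary curves. By Lemma~\ref{lem:cusps}, each contains a curve $C$ with stabilizer $N_n\rtimes\mu$, of order $wn^3$. We average over this group.

Consider first $g\in N_n$. A non-central $g$ acts on $C$ by a non-zero translation and contributes nothing. The identity contributes the correction $-en(a+1)/12$. The element $\tau^j\neq1$ fixes $C$ pointwise and, for a suitable choice of $\tau$, acts on its normal bundle by $\zeta_n^j$. Its contribution is
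\[
(a+1)\int_C\frac1{1-\zeta_n^{-j}\exp(-c_1(\mathcal N_C))}=-\frac{en(a+1)}{4\sin^2(\pi j/n)}.
\]
Weighted by $\tr\rho(g)/wn^3$, these terms sum to $-e(a+1)\vartheta(\rho)/12w$. If $d=3$, the two other cosets $\epsilon_uN_n$ with $u^3=1$ give the same amount, since $\epsilon_u$ is then central. We obtain the second term of \eqref{eq:hol}.

Now let $u^3\neq1$. Then $1-u^3$ is a unit modulo $n$. So $\epsilon_uN_n$ is the disjoint union of the $N_n$-conjugacy classes of the elements $\epsilon_u\tau^j$, and each class has $n^2$ elements. The element $\epsilon_u\tau^j$ acts on $C$ by $\beta\mapsto u^{-3}\beta$, with $|1-u^3|^2$ fixed points. A fixed point with eigenvalue $\nu$ normal to $C$ contributes
\[
\frac{\tr(\epsilon_u\mid W)}{1-u^3}\,f(\nu),\qquad\text{where } f(\nu)=\frac1{1-\nu^{-1}}\text{ for }\nu\neq1,\quad f(1)=\frac12 .
\]
The value at $\nu=1$ is the correction for the fixed curve that crosses $C$ at that point. Note that $f(\nu)+f(\nu^{-1})=1$ for all $\nu$.

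For $j=0$ we claim that $\nu=\pm1$ at every fixed point. If $u^3=-1$, this holds because $\epsilon_u^2$ is scalar. Otherwise $d=4$, $u=\pm i$ and $C=\C/n(1+i)\OO$, and the fixed points are $\beta_0=0$ and $\beta_0=n$. Put $v=(-\beta_0,1,0)^t$. The map $v'\mapsto uv'+(u^{-2}-u)\QQ(v,v')v$ lies in $\epsilon_u\Gamma(n)$ and fixes the disc $\beta=\beta_0$ pointwise. So $\nu=1$, and the claim follows.

At a given fixed point, the eigenvalues for $j$ and $-j$ are therefore inverse to each other. Moreover $\epsilon_u\tau^j$ and $\epsilon_u\tau^{-j}$ are conjugate under $T(\Z/n)$. Pairing $j$ with $-j$, we may replace every $f(\nu)$ by $1/2$. We also have
\[
\frac1n\sum_j\tr\rho(\epsilon_u\tau^j)=\tr\bigl(\epsilon_u\mid\rho^{N_n}\bigr),\qquad
\tr(\epsilon_u\mid W)=\frac{u^{a-b}-u^{-2a-b-3}}{1-u^{-3}}.
\]
The coset $\epsilon_uN_n$ thus contributes
\[
\frac1{2w}\bigl(u^{a-b}-u^{-2a-b-3}\bigr)\tr\bigl(\epsilon_u\mid\rho^{N_n}\bigr).
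\]
This expression vanishes when $u^3=1$, so we may sum it over all $u\in\mu$. Multiplying by $h$ gives the last term of \eqref{eq:hol}.
\end{proof}

\section{Cohomology}\label{sec:cohomology}
Recall that $\delta$, $r(j)$ and $\vartheta(\rho)$ were defined in Section~\ref{sec:prelim}, and that $\mathcal T$, $A_t$ and $B_t$ are given by Table~\ref{tab:mass}.

\begin{thm}\label{thm:betti}
Let $k$ be any imaginary quadratic field and let $a,b\geq0$. Let $\rho$ be a representation of $\Gamma/\Gamma(n)$ with $n$ prime to $6d$, and let $E=V_{a,b}\otimes\rho$. The dimensions $h^q$ of $H^q(\Gamma,E)$ vanish for $q>3$, and
\begin{align*}
h^0&=\delta,\qquad\qquad h^1=0,\qquad\qquad h^3=h\,r(a-b)-\delta,\\
h^2&=\sum_{t\in\mathcal T}(A_t+2B_t)\,\Theta_t\,\rho_t+h\,r(a-b)-2\delta .
\end{align*}
The inner cohomology in degree $2$ has dimension
\[
h^2_!=h^2-h\,r(-2a-b-3)-h\,r(a+2b+3).
\]
\end{thm}
\begin{proof}
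The value of $h^0$ is clear, and $h^1=0$ by Theorem~\ref{thm:h1}. The cohomology vanishes above degree $3$ because $\Gamma\backslash D$ is not compact.

The cohomology $H^q_\partial$ of the Borel--Serre boundary is the sum of the cohomology groups of the cusp stabilizers. By Lemma~\ref{lem:cusps} and van Est's theorem, it is a sum of $h$ copies of
\[
\bigl(H^q(\mathfrak n,V_{a,b})\otimes\rho^{N_n}\bigr)^\mu,
\]
where $\mathfrak n$ is the Lie algebra of $N$. By Kostant's theorem \cite{Ko}, the weights of $H^2(\mathfrak n,V_{a,b})$ are $(-a-b-3,a)$ and $(b,-a-b-3)$, and that of $H^3(\mathfrak n,V_{a,b})$ is $(-b-2,-a-2)$. Each has multiplicity one. The weight $(j_1,j_2)$ takes the value $u^{j_1-j_2}$ at $\epsilon_u$. Hence
\[
\dim H^2_\partial=h\,r(-2a-b-3)+h\,r(a+2b+3),\qquad\dim H^3_\partial=h\,r(a-b).
\]

By Poincar\'e duality and Theorem~\ref{thm:h1} applied to $E^*$, we have $H^3_c=0$ and $\dim H^4_c=\delta$. The long exact sequence of the boundary therefore yields exact sequences
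\[
0\to H^2_!\to H^2\to H^2_\partial\to0,\qquad 0\to H^3\to H^3_\partial\to H^4_c\to0 .
\]
These give $h^3$ and $h^2-h^2_!$. Finally, Brown's formula \cite{Br} states that
\[
\sum_q(-1)^qh^q=\sum_\gamma\eu(C_\Gamma(\gamma))\tr(\gamma\mid E),
\]
where $\gamma$ runs over the conjugacy classes of finite order. By Proposition~\ref{prop:traces} and Theorem~\ref{thm:mass}, the right side is $\sum_t(A_t+2B_t)\Theta_t\rho_t$. This gives $h^2$.
\end{proof}

Formula \eqref{eq:generic} is the case of trivial $\rho$ and $d\neq3,4,7,8$.

Let $s(a,b;\rho)$ be the dimension of the space of holomorphic cusp forms for $\Gamma$ with values in $W_{a,b}^*\otimes\LL^3\otimes\rho^*$. For $a=0$ and trivial $\rho$, these are the scalar cusp forms of weight $b+3$. By \eqref{eq:L2}, the classes in $H^2_!(\Gamma,E)$ are represented by square-integrable harmonic forms. Let $h^{p,q}$ be the dimension of the space of such forms of type $(p,q)$.

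In the next theorem we assume that the center of $\Gamma$ acts trivially on $E$. This is automatic for $d\neq3$. For $d=3$ it is no loss of generality, since the other isotypic parts of $E$ carry neither cohomology nor cusp forms.

\begin{thm}\label{thm:hodge}
For all $k$, $a$, $b$ and $\rho$ as above,
\begin{multline*}
s(a,b;\rho)=\sum_{t\in\mathcal T}\rho_t\bigl(B_t\Theta_t+(A_t-B_t)\Psi_t\bigr)-\frac{\kappa h}{12}(a+1)\vartheta(\rho)\\
+\frac h2\bigl(r(a-b)-r(-2a-b-3)\bigr)-\delta .
\end{multline*}
Moreover,
\[
h^{0,2}=s(a,b;\rho),\qquad h^{2,0}=s(b,a;\rho^*),\qquad h^{1,1}=h^2_!-h^{2,0}-h^{0,2}.
\]
\end{thm}
\begin{proof}
Use the notation of Section~\ref{sec:lefschetz}. The subbundle $\LL\subset\C^3$ induces the Hodge filtration on the flat bundle of $V_{a,b}$, and its lowest graded piece is $W$. The lowest graded piece of the logarithmic de Rham complex is therefore $W$, placed in degree $0$. The Hodge spectral sequence of this complex degenerates at $E_1$ \cite{Sa,HZ}. So $H^q(\bar X,W)$ is a quotient of $H^q(X,V_{a,b})$.

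It follows from Theorem~\ref{thm:h1} that $H^1(\bar X,W)=0$. It also follows that $(H^0(\bar X,W)\otimes\rho)^{G_n}$ has dimension $\delta$. By Serre duality, $H^2(\bar X,W)$ is dual to $H^0(\bar X,W^*\otimes\LL^3(-\partial))$, which is the space of cusp forms for $\Gamma(n)$ \cite{Har}. The first formula now follows from Proposition~\ref{prop:lefschetz}.

The square-integrable harmonic $(2,0)$-forms with values in $E^*$ are the square-integrable holomorphic sections of $W^*\otimes\LL^3\otimes\rho^*$, and they generate holomorphic discrete series \cite[Chapters VI, VII]{BW}. They are cuspidal, because a tempered representation in the discrete spectrum is cuspidal \cite{Wa}. So $h^{2,0}(E^*)=s(a,b;\rho)$. Since $E^*=V_{b,a}\otimes\rho^*$ is also the complex conjugate of $E$, the remaining formulas follow.
\end{proof}

We end with the case treated in \cite{Y1}. Write $[c_0,\dots,c_{l-1}]_a$ for the entry $c_j$ with $j\equiv a\bmod l$.

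\begin{cor}\label{cor:gauss}
Let $\Gamma=\SU(2,1;\Z[i])$ and $E=\Sym^a\C^3$, with $a\geq1$. Then $h^0=h^1=0$. We have $h^3=1$ if $4\mid a$, and $h^3=0$ otherwise. Finally,
\begin{align*}
96\,(h^2-h^3)={}&3\binom{a+2}2+\Bigl(\Bigl\lfloor\frac a2\Bigr\rfloor+1\Bigr)[-33,33,-5,5]_a\\
&+[126,54,-72,-72,54,126,0,0]_a\\
&+[96,0,64,32,0,0,32,64,0,96,0,0]_a .
\end{align*}
\end{cor}
\begin{proof}
Here $h=1$, $h'=1/2$ and $B_{3,\chi}=3/2$. For $t=3$, $-1$, $0$, $1$, $2$, $-1\pm2i$, $-1\pm i$, $\pm i$, the numbers $96(A_t+2B_t)$ are $3$, $-19$, $48$, $54$, $16$, $-7$, $16$, $36$ respectively. Substitute these and $\Theta_t=c_a$ in Theorem~\ref{thm:betti}.
\end{proof}

\begin{table}
\caption{$\SU(2,1;\Z[i])$ with coefficients in $\Sym^a\C^3$. In every case $h^0=h^1=0$.}\label{tab:gauss}
{\small\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|cccccccccccccccccccc|}\hline
$a$&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\\hline
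$h^2$&1&0&0&1&3&1&2&2&5&1&2&3&7&4&5&4&9&5&7&5\\
$h^3$&0&0&0&1&0&0&0&1&0&0&0&1&0&0&0&1&0&0&0&1\\\hline
$h^{2,0}$&0&0&0&0&1&0&1&0&2&0&1&0&3&1&2&0&4&1&3&0\\
$h^{1,1}$&0&0&0&1&1&1&1&2&2&1&1&3&3&2&2&4&4&3&3&5\\
$h^{0,2}$&0&0&0&0&0&0&0&0&0&0&0&0&0&1&1&0&0&1&1&0\\\hline
\end{tabular}}
\end{table}

Table~\ref{tab:gauss} lists the first twenty cases. Its rows $h^2$ and $h^3$ coincide with those of \cite{Y1}. The table in that preprint also records non-zero values of $h^1$ for $a=12$ and $15\leq a\leq20$. These are excluded by Theorem~\ref{thm:h1}. Independently of that theorem, they are inconsistent with the Euler characteristic computed from Table~\ref{tab:mass}.

As a further check, let $k=\Q(i)$ and $a=b=0$, and let $\rho$ be the permutation representation on $G(\mathbb F_p)/P(\mathbb F_p)$. For $p=5,7,11,13,17,19,23$, Theorem~\ref{thm:betti} gives $h^2=7,10,39,79,166,211,372$. These are the ranks found by computer for $\Gamma_0(p)$ in \cite{Y2}.

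\end{document}
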